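# A short proof that compact pp-waves are complete and are covered by standard pp-waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leistner and Schliebner proved that a compact pp-wave is geodesically complete and that its universal cover is a standard pp-wave on $\mathbb R^{n+2}$. We give short, self-contained proofs of both statements. The completeness proof works for every compact Lorentzian manifold with a parallel null vector field, so it also reproves the Mehidi–Zeghib theorem for compact manifolds. Each geodesic is obtained by sliding, along the parallel flow, a curve tangent to a fixed spacelike hyperplane field. The energy of that curve satisfies a linear differential inequality. The form of the universal cover then follows from completeness by writing down the Jacobi fields.

## 1. Introduction

Manifolds are smooth, connected and without boundary. Lorentzian metrics have signature $(-,+,\dots,+)$, and null vectors are nonzero. We write $\nabla$ for the Levi-Civita connection and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for its curvature.

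A *Brinkmann manifold* is a Lorentzian manifold $(M,g)$ with a parallel null vector field $V$. It is a *pp-wave* if

$$R(U,W)=0\qquad\text{for all }U,W\in V^\perp. \tag{1}$$

A *standard pp-wave* is $\mathbb R^{n+2}$ with a metric

$$g^H=2\,du\,dv+2H(u,x^1,\dots,x^n)\,du^2+\sum_{i=1}^n(dx^i)^2 ,$$

where $H$ is smooth. We prove the following result, which consists of Theorems A and B of [LS].

**Main Theorem** (Leistner–Schliebner). *Let $(M,g,V)$ be a compact pp-wave of dimension $n+2$.*

**(A)** *The universal cover of $M$ is isometric to a standard pp-wave, by an isometry taking the lift of $V$ to $\partial_v$.*

**(B)** *$(M,g)$ is geodesically complete.*

### Previous proofs

Leistner and Schliebner first construct a horizontal, involutive screen distribution on the universal cover. They use it to show that the leaves of $V^\perp$ are complete, and then build global coordinates, which gives (A). To obtain (B), they bound the Hessian of $H$ and apply a completeness criterion of Candela, Flores and Sánchez [CFS].

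Mehidi and Zeghib [MZ] removed hypothesis (1) from (B): every compact Brinkmann manifold is complete. They first prove completeness along the leaves of $V^\perp$. They then analyse the remaining geodesics in adapted local coordinates, where the geodesic equation becomes a mechanical system for a locally defined, time-dependent Riemannian metric. Their theorem also covers noncompact manifolds on which the isometries preserving $V$ act cocompactly, a case not considered here. Hanounah and Mehidi [HM] extended leafwise completeness to more general lightlike foliations.

These are the two proofs of (B) known to me. For (A) I know only the original proof.

### What is new

We reverse the order of [LS] and prove two independent statements.

**Theorem 1.** *Every compact Brinkmann manifold is geodesically complete.*

**Theorem 2.** *Every simply connected, geodesically complete pp-wave is isometric to a standard pp-wave, by an isometry taking $V$ to $\partial_v$.*

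Theorem 1 contains (B). Geodesics lift to coverings, so the universal cover of a compact pp-wave is complete, and Theorem 2 gives (A).

The statement of Theorem 1 is due to [MZ]. The main contribution here is its proof, which replaces the geodesic equation by the auxiliary equation (3) below. The proof treats all geodesics at once and takes place on $M$ itself. It uses no curvature, adapted coordinates, foliation theory, covering space or earlier completeness theorem. Its only estimate has the form $|\dot E|\le \mathrm{const}\cdot E$.

Knowing completeness first also shortens the proof of (A). The topology of the leaves follows from an explicit retraction, and no screen distribution is needed.

Some ingredients have precedents. Surfaces swept out by moving a geodesic with the flow of $V$ appear in [MZ]. A complement to a parallel subbundle is used to prove completeness of certain flat connections in [DR]. The map $\Phi$ in Section 3 is a variant of the one in [LS], who credit ideas of Derdziński and Roter. We base it on a null geodesic, so that it gives the null Fermi coordinates of [BFW]. No result of these papers is used below, and we rely only on textbook facts about ordinary differential equations, connections and Jacobi fields.

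## 2. Completeness

We write $\nabla_t$ for the covariant derivative along a curve with parameter $t$. A parallel vector field is Killing, so its flow consists of isometries.

**Lemma 3.** *Let $V$ be a complete parallel vector field with flow $\varphi_s$. Let $c:\mathbb R\to M$ and $f:\mathbb R\to\mathbb R$ be smooth. Then $\gamma(t)=\varphi_{f(t)}(c(t))$ satisfies*

$$\dot\gamma=d\varphi_{f(t)}(\dot c)+\dot f\,V,\qquad \nabla_t\dot\gamma=d\varphi_{f(t)}(\nabla_t\dot c)+\ddot f\,V.$$

*Proof.* Put $F(r,s)=\varphi_s(c(r))$, so that $\partial_sF=V\circ F$ and $\gamma(t)=F(t,f(t))$. The chain rule and $\nabla V=0$ give

$$\dot\gamma=\partial_rF+\dot f\,V,\qquad \nabla_t\dot\gamma=\nabla_r\partial_rF+\dot f\,\nabla_s\partial_rF+\ddot f\,V.$$

Here $\nabla_s\partial_rF=\nabla_r\partial_sF=0$ because $V$ is parallel. Also $\nabla_r\partial_rF=d\varphi_s(\nabla_r\dot c)$ because $\varphi_s$ is an isometry. ∎

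**Proof of Theorem 1.** Choose a smooth hyperplane field $D\subset TM$ on which $g$ is positive definite. For example, take the sum of the positive eigenspaces of $g$ with respect to any Riemannian metric. Since $V$ is null, $TM=D\oplus\mathbb RV$.

Let $\theta$ be the one-form with $\ker\theta=D$ and $\theta(V)=1$, and put $B(X,Y)=(\nabla_X\theta)(Y)$. The unit sphere bundle of $D$ is compact, so there is a constant $C$ such that

$$|B(Y,Y)|\le C\,g(Y,Y)\qquad\text{for all }Y\in D. \tag{2}$$

Let $w\in T_pM$ be arbitrary, and write $w=X+bV$ with $X\in D$. Let $c$ be the maximal solution of the smooth second-order equation

$$\nabla_t\dot c=-B(\dot c,\dot c)\,V,\qquad c(0)=p,\quad\dot c(0)=X. \tag{3}$$

Along $c$ we have

$$
\begin{aligned}
\tfrac{d}{dt}\,\theta(\dot c)&=B(\dot c,\dot c)-B(\dot c,\dot c)\,\theta(V)=0,\\
\tfrac{d}{dt}\,g(\dot c,V)&=-B(\dot c,\dot c)\,g(V,V)=0,\\
\tfrac{d}{dt}\,g(\dot c,\dot c)&=-2B(\dot c,\dot c)\,g(\dot c,V).
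\end{aligned}
$$

By the first line, $\dot c$ stays in $D$. By the second, $a=g(\dot c,V)$ is constant. By the third line and (2), the function $E=g(\dot c,\dot c)\geq0$ satisfies $|\dot E|\le 2C|a|E$. Gronwall's inequality gives

$$E(t)\le E(0)\,e^{2C|a||t|}.$$

So on bounded time intervals $\dot c$ stays in a set of the form $\{Y\in D: g(Y,Y)\le\rho\}$, which is compact in $TM$. Hence $c$ is defined on all of $\mathbb R$.

Define $f:\mathbb R\to\mathbb R$ by integrating twice:

$$\ddot f=B(\dot c,\dot c),\qquad f(0)=0,\quad\dot f(0)=b.$$

The field $V$ is complete because $M$ is compact, so $\gamma(t)=\varphi_{f(t)}(c(t))$ is defined on $\mathbb R$. Since $d\varphi_s(V)=V$, Lemma 3 gives

$$\nabla_t\dot\gamma=\big(\ddot f-B(\dot c,\dot c)\big)V=0,\qquad\dot\gamma(0)=X+bV=w.$$

Thus the geodesic with initial velocity $w$ is defined on $\mathbb R$. ∎

## 3. The universal cover

We use the following classical fact, and include its proof.

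**Lemma 4.** *Let $L$ be a simply connected manifold with a complete, flat, torsion-free connection. Then $\exp_p:T_pL\to L$ is bijective for every $p\in L$.*

*Proof.* Parallel transport to $p$ is independent of the path, so it defines a parallel $T_pL$-valued one-form on $L$. This form is closed because the connection is torsion-free. It therefore equals $dy$ for a map $y:L\to T_pL$ with $y(p)=0$.

We have $\frac{d}{dt}y(\exp_p tw)=w$, so $y\circ\exp_p=\mathrm{id}$. Hence $\exp_p$ is an injective local diffeomorphism, and its image is open. The image is also closed, being the fixed point set of $\exp_p\circ\, y$. So it is all of $L$. ∎

**Proof of Theorem 2.** Let $(N,g,V)$ be a simply connected, complete pp-wave of dimension $n+2$.

*Step 1: the leaves.* The one-form $g(V,\cdot)$ is parallel, hence closed, so it equals $d\tau$ for a submersion $\tau:N\to\mathbb R$. The derivative of $\tau$ along any geodesic is constant, so

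$$\tau(\exp_p w)=\tau(p)+g(V,w). \tag{4}$$

By a partition of unity, choose a vector field $T$ with $g(V,T)=1$. For each $u\in\mathbb R$, equation (4) shows that

$$p\longmapsto\exp_p\big((u-\tau(p))\,T_p\big)$$

is a retraction of $N$ onto the hypersurface $L_u=\tau^{-1}(u)$. Hence $L_u$ is nonempty, connected and simply connected.

The distribution $V^\perp$ tangent to $L_u$ is parallel, so $\nabla$ restricts to a torsion-free connection on $L_u$. This connection is flat by (1). It is complete because, by (4), geodesics of $N$ tangent to $L_u$ stay in $L_u$. By Lemma 4,

$$\exp_p:V_p^\perp\to L_{\tau(p)}\quad\text{is bijective for every }p\in N. \tag{5}$$

*Step 2: the coordinates.* At a point $o\in L_0$, choose a basis $Z,V,E_1,\dots,E_n$ with

$$g(Z,V)=1,\qquad g(E_i,E_j)=\delta_{ij},\qquad\text{all other products zero.} \tag{6}$$

Parallel transport this basis along the geodesic $\gamma(u)=\exp_o(uZ)$. Then $\dot\gamma(u)=Z(u)$, and $\gamma(u)\in L_u$ by (4). Define the smooth map

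$$\Phi:\mathbb R^{n+2}\to N,\qquad\Phi(u,v,x)=\exp_{\gamma(u)}\Big(vV+\sum_i x^iE_i(u)\Big).$$

The vectors $V,E_1(u),\dots,E_n(u)$ form a basis of $V^\perp_{\gamma(u)}$. By (5), $\Phi$ maps $\{u\}\times\mathbb R^{n+1}$ bijectively onto $L_u$ for each $u$. Hence $\Phi$ is bijective.

*Step 3: the metric.* Fix $(u,v,x)$ and consider the geodesic $\sigma(s)=\Phi(u,sv,sx)$. Its velocity $\sigma'$ lies in $V^\perp$. Parallel transport the frame $Z,V,E_i$ from $\gamma(u)$ along $\sigma$, keeping the same letters. The relations (6) still hold.

For every $U\in V^\perp$, the pair symmetry of $R$ and (1) give

$$g(R(\sigma',Z)\sigma',U)=g(R(\sigma',U)\sigma',Z)=0.$$

Since $(V^\perp)^\perp=\mathbb RV$, we have $R(\sigma',Z)\sigma'=\kappa(s)V$ for a smooth function $\kappa$. Define $k$ by $k''=\kappa$ and $k(0)=k'(0)=0$. By (1), we also have $R(\sigma',V)=R(\sigma',E_i)=0$. Therefore the fields

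$$sV,\qquad sE_i,\qquad Z+k(s)V \tag{7}$$

solve the Jacobi equation $J''=R(\sigma',J)\sigma'$. Their initial data $(J(0),J'(0))$ are $(0,V)$, $(0,E_i)$ and $(Z,0)$.

Differentiating the family of geodesics $s\mapsto\Phi(u,sv,sx)$ with respect to $v$, $x^i$ and $u$ gives Jacobi fields with these same initial data. For the $u$-derivative, this is because $J(0)=\dot\gamma(u)=Z$ and

$$J'(0)=\nabla_u\Big(vV+\sum_i x^iE_i(u)\Big)=0.$$

These variation fields therefore equal the fields (7). Evaluating at $s=1$ gives

$$d\Phi(\partial_v)=V,\qquad d\Phi(\partial_{x^i})=E_i,\qquad d\Phi(\partial_u)=Z+k(1)V.$$

These vectors form a basis, so the smooth bijection $\Phi$ is a diffeomorphism. By (6),

$$\Phi^*g=2\,du\,dv+2H\,du^2+\sum_i(dx^i)^2,$$

where $H=\tfrac12(\Phi^*g)(\partial_u,\partial_u)$ is smooth. Finally, $\partial_v$ corresponds to the Killing field $V$, so $H$ does not depend on $v$. ∎

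This completes the proof of the Main Theorem.

## 4. Remarks

**Why the auxiliary equation helps.** One might try the estimate of Section 2 on a geodesic directly. Write $\dot\gamma=X+bV$ with $X\in D$. Both $a=g(\dot\gamma,V)$ and $g(\dot\gamma,\dot\gamma)=g(X,X)+2ab$ are constant. Since $\dot b=B(\dot\gamma,\dot\gamma)$ and $B(\cdot,V)=0$, we get

$$\tfrac{d}{dt}\,g(X,X)=-2a\big(B(X,X)+b\,B(V,X)\big).$$

When $a\ne0$, the coefficient $b$ grows like $g(X,X)$. The last term is then cubic in $X$, and Gronwall's inequality does not apply. Sliding the curve along the flow of $V$ keeps the $V$-component of its velocity equal to zero, which removes this term. In particular, $D$ need not be integrable or invariant under the flow.

**Higher index.** The same argument proves the following statement.

*A compact semi-Riemannian manifold of index $m$ is complete if it has pointwise independent parallel vector fields $V_1,\dots,V_m$ with $g(V_\alpha,V_\beta)=0$ for all $\alpha,\beta$.*

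Indeed, the positive definite subbundle $D$ constructed in Section 2 now has corank $m$, so it is complementary to the span of the $V_\alpha$. Let $\theta^\alpha$ vanish on $D$ and satisfy $\theta^\alpha(V_\beta)=\delta^\alpha_\beta$, and put $B^\alpha=\nabla\theta^\alpha$. Replace (3) by

$$\nabla_t\dot c=-\sum_\alpha B^\alpha(\dot c,\dot c)V_\alpha,\qquad \dot c(0)\in D.$$

As before, $\dot c$ stays in $D$, each $a_\alpha=g(\dot c,V_\alpha)$ is constant, and $\dot E=-2\sum_\alpha a_\alpha B^\alpha(\dot c,\dot c)$. So $c$ is defined on $\mathbb R$. Parallel fields commute, so the flow of each $V_\alpha$ preserves every $V_\beta$. Applying Lemma 3 once for each $V_\alpha$ cancels the acceleration and restores any prescribed $V_\alpha$-components of the initial velocity.
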